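# A short proof of the Marberg–Zhang theorem on Gelfand W-graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marberg and Zhang constructed two Hecke algebra modules for each classical Weyl group. They proved that these modules have canonical bases giving $W$-graphs, that the two graphs are dual in types B and D, and that the modules are Gelfand models outside type $D_{2m}$. We prove all of this directly from the action on signed partial matchings. The bar operator comes from a rank count at $x=1$. The $W$-graph property and the duality come from short matrix computations. The proof uses no quasiparabolic sets, no Bruhat order and no classification of irreducible characters.

## 1. The theorem

Let $n\ge2$, and let $B_n$ be the group of signed permutations of $[\pm n]=\{\pm1,\dots,\pm n\}$. Put
$$s_0=(-1,1),\qquad s_i=(i,i+1)(-i,-i-1),\qquad s_{-1}=s_0s_1s_0 .$$
Let $(W,S)$ be one of the Coxeter systems
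$$S_n=\langle s_1,\dots,s_{n-1}\rangle,\qquad B_n=\langle s_0,s_1,\dots,s_{n-1}\rangle,\qquad D_n=\langle s_{-1},s_1,\dots,s_{n-1}\rangle,$$
and let $\ell$ be the length function of $S_{2n}$, $B_{2n}$ or $D_{2n}$ respectively.

Put $R=\mathbb Z[x,x^{-1}]$ and $\delta=x-x^{-1}$. The Hecke algebra $\mathcal H$ is generated over $R$ by elements $H_s$ $(s\in S)$, subject to the braid relations and $H_s^2=1+\delta H_s$. Its bar involution is given by $\bar x=x^{-1}$ and $\overline{H_s}=H_s-\delta$. We write $H_i$ for $H_{s_i}$. A *bar operator* on an $\mathcal H$-module is an additive map with $\overline{Hv}=\overline H\,\overline v$.

An integer $i>0$ is a *visible descent* of $z$ if $z(i+1)<\min\{i,z(i)\}$ or $z(i)<-i$. In type B, let $\mathcal G$ be the set of involutions $z\in B_{2n}$ that satisfy $|z(i)|\ne i$ for all $i>0$ and have no visible descent greater than $n$. In type A, keep only those in $S_{2n}$. In type D, keep only those for which $\#\{i\in[n]:z(i)<-i\}$ is even.

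Each $s\in S$ has one of four *types* at $z\in\mathcal G$. It is a *weak descent* if $zsz=s$, and a *weak ascent* if $zsz=s_j$ with $j>n$. Otherwise it is a *strict ascent* if $\ell(sz)>\ell(z)$, and a *strict descent* if $\ell(sz)<\ell(z)$.

For $\lambda\in\{x,-x^{-1}\}$, let $V_\lambda$ be the free $R$-module with basis $(e_z)_{z\in\mathcal G}$. The two choices give the modules $\mathcal M$ and $\mathcal N$ of [MZ].

**Theorem** ([MZ, Theorems 1.4, 1.7, 1.8, 1.10, 1.12, 1.13]).

**(a)** *$V_\lambda$ has a unique $\mathcal H$-module structure with*
$$H_se_z=\begin{cases}e_{szs}&\text{strict ascent},\\ e_{szs}+\delta e_z&\text{strict descent},\\ \lambda e_z&\text{weak descent},\\ -\lambda^{-1}e_z&\text{weak ascent}.\end{cases}\tag{1}$$

**(b)** *$V_\lambda$ has a unique bar operator fixing $e_z$ whenever $z$ has no strict descent, and this operator is an involution. There is a unique basis $(C_z)$ with*
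$$\overline{C_z}=C_z\in e_z+\sum_{\ell(y)<\ell(z)}x^{-1}\mathbb Z[x^{-1}]\,e_y .$$

**(c)** *Let $\mu_{yz}$ be the coefficient of $x^{-1}e_y$ in $C_z$. Let $I(z)$ consist of the strict ascents of $z$ and the $s$ with $H_se_z=-x^{-1}e_z$. Put $\omega(y,z)=\mu_{yz}+\mu_{zy}$ if $I(y)\not\subset I(z)$, and $\omega(y,z)=0$ otherwise. Then*
$$H_sC_y=\begin{cases}xC_y&s\notin I(y),\\ -x^{-1}C_y+\sum_{z:\,s\notin I(z)}\omega(y,z)C_z&s\in I(y),\end{cases}\tag{2}$$
*and the weighted graph $\Gamma_\lambda=(\mathcal G,\omega,I)$ is bipartite. That is, $\Gamma_\lambda$ is a quasi-admissible $W$-graph affording $V_\lambda$.*

**(d)** *In type B, $\Gamma_\lambda$ is dual to $\Gamma_{-1/\lambda}=(\mathcal G,\omega',I')$: there is a bijection $z\mapsto z^*$ with $\omega'(y^*,z^*)=\omega(z,y)$ and $I'(z^*)=S\setminus I(z)$. In type D the same holds after exchanging $s_1$ and $s_{-1}$ in $I'(z)$ whenever $4\nmid n+\#\{i\in[n]:|z(i)|>n\}$.*

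**(e)** *Suppose $W$ is not $D_n$ with $n$ even. Then $\mathbb Q(x)\otimes V_\lambda$ is a Gelfand model: it contains every simple $\mathbb Q(x)\otimes\mathcal H$-module exactly once. Moreover,*
$$\sum_{0\le 2k\le n}\operatorname{Ind}_{K_k}^W(1\times\operatorname{sgn})=\sum_{\chi\in\operatorname{Irr}W}\chi.\tag{3}$$
*Here $K_k$ is the centralizer of $s_1s_3\cdots s_{2k-1}$ in $W_{2k}\times S_{n-2k}$, where $W_{2k}$ is $S_{2k}$, $B_{2k}$ or $D_{2k}$ according to the type.*

Identity (3) is the "perfect model" of [MZ].

### Previous work

The Hecke module in type A is due to Adin, Postnikov and Roichman [APR]. The only complete proof of the Theorem that I know is the one in [MZ], on which the later papers [Z1, Z2] rely. It has the following ingredients.

- Part (a) uses the theory of quasiparabolic sets [RV2, Theorems 4.6 and 7.1], parabolic induction, and an identification of the induced basis with $\mathcal G$.
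- Part (b) uses Marberg's bar operator theorem [Ma, Theorem 4.19]. As reported in [Z2], Lu [Lu] also constructed bar operators in classical types, after classifying the quasiparabolic subgroups.
- Part (c) uses recurrences for the coefficients of the $C_z$.
- Part (d) uses a second pair of canonical bases, an inversion formula and an equivalence relation on models. Type D needs four parity cases, whose final verification is omitted in [MZ].
- Part (e) uses character decompositions from [IRS] and [Ba], together with the Pieri rule.

For the groups themselves, Kodiyalam and Verma [KV] (type A) and Araujo and Bratten [AB] (types B and D) obtained Gelfand models by showing that all intertwiners are symmetric matrices.

### What is new

The statement is not new, but the proof replaces all the ingredients in the list above. There are three main simplifications.

1. One rank-two check gives (a) in all types (§3).
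2. The bar operator is obtained without a formula for it and without a presentation of the module. We lift generators of a stabilizer to $\mathcal H$ and count ranks at $x=1$ (§4).
3. Formula (2) is read off from the two leading terms of one matrix. Bipartiteness and duality follow from the substitution $x\mapsto-x$ and transposition (§5).

Several ideas are borrowed. Signed matchings also index $\mathcal G$ in [MZ, Z1]. Passing from type B to type D through $H_0^2=1$ is classical. Annihilator ideals like the one in §4 go back to Rains and Vazirani [RV1, RV2]. In §5, the eigenvector step is related to an argument of [HY], and the inverse transpose is the idea behind the inversion formula of [KL]. Section 6 is a signed form of the argument of [KV] and [AB].

We use only textbook facts: descents in classical Weyl groups, induced modules of rank-two Hecke algebras, the rationality of Weyl group representations, the Frobenius–Schur count and Tits' deformation theorem. We do not treat the general framework of [MZ, §3] for arbitrary finite Coxeter groups, since the Theorem does not need it.

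## 2. Matchings

This section translates the definitions. A *matching* is an odd function $a:[\pm n]\to[\pm n]\cup\{\pm\infty\}$ such that $|a(i)|\neq|i|$ and $a(a(i))=i$ whenever $a(i)$ is finite. It divides $[n]$ into *edges* $\{i,|a(i)|\}$ and *singles*, where $a$ is infinite. The group $B_n$ acts by $w\cdot a=waw^{-1}$, with $w$ fixing $\pm\infty$.

The set $U(a)=a^{-1}(\infty)=\{u_1<\dots<u_r\}$ contains exactly one of $\pm i$ for each single $i$. Let $z_a\in B_{2n}$ be the involution that agrees with $a$ where $a$ is finite, exchanges $u_j$ with $n+j$, and pairs off $n+r+1,\dots,2n$ consecutively.

Let $c(a)=\#\{i\in[n]:a(i)<-i\}$, which counts the edges and singles on which $a$ is negative. Let $X$ be the set of all matchings in type B, of those with $c=0$ in type A, and of those with $c$ even in type D. Since $s_0$ changes $c$ by $\pm1$ and $S_n$ preserves it, $W$ acts on $X$.

**Lemma 1.** *The map $a\mapsto z_a$ is a bijection $X\to\mathcal G$.*

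*Proof.* It suffices to treat type B. Clearly the map is injective and $z_a\in\mathcal G$. Let $z\in\mathcal G$. If $z(i)=-j$ with $i,j>n$, then $\min\{i,j\}$ is a visible descent. So $z(i)\ge-n$ for $i>n$.

Call $j>n$ *long* if $z(j)\le\max\{n,j-2\}$. If $j>n+1$ is long, then $z(j-1)<z(j)$ because $j-1$ is not a visible descent, so $j-1$ is long too. Thus the long positions form an interval $n+1,\dots,n+r$ on which $z$ increases. If $n<i<j=z(i)$, then $i$ is not long, so neither is $j$, and $j=i+1$. Hence $z$ has the form $z_a$. ∎

Attach to $s_i$ $(i\ge1)$, $s_0$ and $s_{-1}$ the pairs $(p,q)=(i,i+1)$, $(-1,1)$ and $(-1,2)$ respectively. Each generator exchanges its $p$ and $q$. It reverses the order of the pairs $\pm\{p,q\}$ and of no others, except that $s_{-1}$ also reverses $\{-1,1\}$ and $\{-2,2\}$.

We use two standard facts. First, $\ell(zs)<\ell(z)$ if and only if $z(p)>z(q)$ [BB, §§1.5, 8.1, 8.2]. Second, if $z^2=1$ and $sz\ne zs$, then $\ell(szs)=\ell(z)\pm2$ [Hu, §7.2].

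**Lemma 2.** *At $z_a$, the generator $s$ is*

- *a weak descent if $|a(p)|=q$;*
- *a weak ascent if $a(p)=a(q)$;*
- *otherwise, a strict ascent if $a(p)<a(q)$ and a strict descent if $a(p)>a(q)$.*

*In the weak cases $s\cdot a=a$. In the strict cases $z_{s\cdot a}=sz_as$.*

*Proof.* Put $z=z_a$. The reflection $zsz$ exchanges $z(p)$ and $z(q)$, so it equals $s$ exactly when $|a(p)|=q$. If $U(a)$ contains $\{p,q\}$ or $\{-p,-q\}$, these two elements are consecutive in $U(a)$. So $zsz=s_j$ with $j>n$ exactly when $a(p)=a(q)$. In both cases $s$ fixes $a$. Otherwise $z(p),z(q)$ compare as $a(p),a(q)$ do, and $s$ preserves the order of $U(a)$, which gives $z_{s\cdot a}=szs$. ∎

From now on we identify $\mathcal G$ with $X$. We also use the rule in Lemma 2 to define the type of each of $s_{-1},s_0,\dots,s_{n-1}$ at every matching. For $s\ne s_0$ put $s^\diamond=s_0ss_0$. Then
$$\text{the type of }s^\diamond\text{ at }s_0\cdot a\text{ equals the type of }s\text{ at }a.\tag{4}$$
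Indeed, $s_0$ carries the pair of $s$ to the pair of $s^\diamond$. It also preserves the order of $a(p),a(q)$, since $p\ne-q$.

Let $o_k$ be the matching whose values on $1,\dots,n$ are $2,1,4,3,\dots,2k,2k-1,\infty,\dots,\infty$.

**Lemma 3.** *If $a\in X$ has $k$ edges and no strict descent, then $a=o_k$.*

*Proof.* Suppose $a(1)>0$, which is automatic in types A and B. For each $i\in[n-1]$, either $a(i)\le a(i+1)$ or $a(i)=i+1$. So $a$ is positive on $[n]$, and if $a(1)=\infty$ then $a=o_0$. Otherwise $j=a(1)$ satisfies $a(j)=1<a(j-1)$. This forces $a(j-1)=j$, so $j=2$. Delete positions $1,2$ and repeat.

If $a(1)<0$ in type D, then by (4) the same argument gives $s_0\cdot a=o_k$. Then $c(a)=1$, a contradiction. ∎

Strict descents lower $\ell$ by $2$. So every $a\in X$ with $k$ edges is reached from $o_k$ by a chain of strict ascents, whose length is the *height*
$$h(a)=\tfrac12\big(\ell(z_a)-\ell(z_{o_k})\big).$$
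Hence the elements of $X$ with $k$ edges form one $W$-orbit $O_k$, and $o_k$ is its only element without strict descents. The stabilizer of $o_k$ is $K_k$.

## 3. The module: proof of (a)

Let $T_s$ be the operator defined by (1). We begin with type B, and allow any $\delta_0\in R$ in place of $\delta$ in the formula and the quadratic relation for $T_0$. The quadratic relations are immediate. We check the braid relation for $s\ne t$ on the span of one $\langle s,t\rangle$-orbit.

**Commuting generators.** Let $(p,q)$ and $(p',q')$ be the pairs of $s$ and $t$. The condition $\{a(p),a(q)\}=\pm\{p',q'\}$ says that $z=z_a$ satisfies $zsz=t$. It is symmetric in $s,t$, and it holds either everywhere on the orbit or nowhere.

If it holds, then $s$ and $t$ are both strict, $szs=tzt$, and $\ell(sz)=\ell(zt)=\ell(tz)$. So $T_s=T_t$ on the orbit.

If it fails, then acting by $t$ does not change the type of $s$, because $t$ fixes $p,q$ and preserves the order of $a(p),a(q)$. The same holds with $s,t$ exchanged. Now $T_s$ is the permutation $e_a\mapsto e_{s\cdot a}$ plus a diagonal operator depending only on the type of $s$, and likewise for $T_t$. So they commute.

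**Noncommuting generators.** The set $\Omega$ of points moved by $\langle s,t\rangle$ is $\pm\{i,i+1,i+2\}$ or $\pm\{1,2\}$.

Recall the usual parabolic modules ([De], [GP, §9.1]). Take a $\langle s,t\rangle$-orbit of odd functions $v:\Omega\to\mathbb R\setminus\{0\}$, and take $\kappa\in\{x,-x^{-1}\}$. Let a generator $s$ send $e_v$ to
$$e_{sv},\qquad e_{sv}+\delta e_v,\qquad\text{or}\qquad\kappa e_v,$$
according as $v(p)$ is less than, greater than or equal to $v(q)$, with $\delta_0$ in place of $\delta$ for $s_0$. This is the module induced from a one-dimensional module of a parabolic subalgebra, so the braid relation holds in it. There are three cases.

- *No edge lies in $\Omega$.* Our operators have this form with $\kappa=-\lambda^{-1}$ and $v=a|_\Omega$, reading $\infty$ as $n+1$.
- *An edge lies in $\Omega=\pm\{i,i+1,i+2\}$.* Form $v$ from $a|_\Omega$ by replacing both values on the edge by $i$ if they are positive, and by $-i$ if they are negative. The third value lies outside $\Omega$, so comparisons with it are unchanged. Our operators have this form with $\kappa=\lambda$.
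- *An edge lies in $\Omega=\pm\{1,2\}$.* Then $T_1$ is the scalar $\lambda$ on the orbit, so $(T_0T_1)^2=(T_1T_0)^2$.

Taking $\delta_0=\delta$ proves type B, and type A follows by restriction.

For type D take $\delta_0=0$, so that $T_0e_a=e_{s_0\cdot a}$. By (4), $T_{s^\diamond}=T_0T_sT_0$. Conjugation by $T_0$ therefore turns the relations for $T_1,T_2,\dots$ into those for $T_{-1},T_2,\dots$. Finally, $(T_0T_1)^2=(T_1T_0)^2$ says that $T_{-1}$ and $T_1$ commute. ∎

In §§4–5 we fix $k$, write $O=O_k$ and $o=o_k$, and work in the direct summand of $V_\lambda$ spanned by $O$. It is generated by $e_o$, since a chain of strict ascents gives
$$e_a=H_{t_1}\cdots H_{t_{h(a)}}e_o\qquad(t_j\in S).\tag{5}$$

## 4. The bar operator: proof of (b)

We want to define $\overline{He_o}=\overline He_o$. For this we must show that the annihilator of $e_o$ is stable under the bar involution.

An element of $K_k$ permutes the singles and permutes the edges. On each edge it may swap the two ends and, in types B and D, negate both. So $K_k$ is generated by the elements $g$ in the following table.

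| $g$ | range | element of $\mathcal H$ |
|---|---|---|
| $s_{2i-1}$ | $1\le i\le k$ | $H_{2i-1}-\lambda$ |
| $s_j$ | $2k<j<n$ | $H_j+\lambda^{-1}$ |
| $s_{2i}s_{2i+1}s_{2i-1}s_{2i}$ | $1\le i<k$ | $(H_{2i-1}-H_{2i+1})H_{2i}$ |
| $s_0s_1s_0$ | type B, $k\ge1$ | $(H_1-\lambda)H_0$ |
| $s_{-1}$ | type D, $k\ge1$ | $H_{-1}-\lambda$ |

Let $J$ be the left ideal generated by the last column. It has three properties.

*It annihilates $e_o$.* For the third row, $H_{2i}e_o=e_a$ with $a(2i-1)=2i+1$ and $a(2i)=2i+2$. We saw in §3 that $H_{2i-1}$ and $H_{2i+1}$ agree on such an $e_a$. The other rows are immediate from Lemma 2.

*It is bar-stable.* The elements $H_s-\lambda$ and $H_s+\lambda^{-1}$ are bar-invariant. Each remaining generator has the form $\rho H_t$ with $\rho=\bar\rho\in J$, and $\overline{\rho H_t}=\rho H_t-\delta\rho\in J$.

*Its rank over $R$ is at least $|W|-|O|$.* Setting $x=1$ maps $J$ onto a left ideal $J_1\subset\mathbb ZW$. Multiplying on the left by group elements, we see that $J_1$ contains $g-1$ or $g+1$ for each $g$ in the table. So $\mathbb ZW/J_1$ is spanned by representatives of the $|O|$ cosets in $W/K_k$. Thus $J_1$ has rank at least $|W|-|O|$, and specialization cannot increase rank.

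By (5), the annihilator of $e_o$ has rank exactly $|W|-|O|$. So if $He_o=0$, then $fH\in J$ for some nonzero $f\in R$. Then $\bar f\,\overline H\in J$, and hence $\overline He_o=0$ because $V_\lambda$ is torsion-free.

Thus $He_o\mapsto\overline He_o$ is well defined. It is an involution, and it is the only bar operator fixing $e_o$. By (5), $\overline{e_a}-e_a$ is a combination of basis vectors of smaller height.

The basis is now built by the usual induction on height. Write $\overline{e_a}-e_a=\sum_{h(b)<h(a)}r_bC_b$. Then $\overline{r_b}=-r_b$, so $r_b=f_b-\overline{f_b}$ with $f_b\in x^{-1}\mathbb Z[x^{-1}]$. Put $C_a=e_a+\sum f_bC_b$.

For uniqueness, expand the difference of two candidates for $C_a$ in the basis $(C_b)_{b\in X}$. Its coefficients are bar-invariant and lie in $x^{-1}\mathbb Z[x^{-1}]$, so they vanish. ∎

## 5. The graphs: proof of (c) and (d)

Put $\xi=x+x^{-1}$. By (1), the matrix of $H_s+x^{-1}$ in the basis $(e_a)_{a\in O}$ is the symmetric matrix
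$$L_s=A+\Delta .$$
Here $A_{ba}=1$ if $b=s\cdot a\ne a$, and $A_{ba}=0$ otherwise. The matrix $\Delta$ is diagonal. Its entry at $a$ is $x^{-1}$ for a strict ascent and $x$ for a strict descent. In the weak cases it is $0$ if $s\in I(a)$ and $\xi$ if not.

Let $P=1+x^{-1}\mu+\cdots$ be the matrix with columns $C_a$, where dots denote lower powers of $x$. Put $\widetilde L_s=P^{-1}L_sP$.

**Lemma 4.** *Among matrices that are unitriangular with respect to height and have off-diagonal entries in $x^{-1}\mathbb Z[x^{-1}]$, $P$ is the only one for which every $P^{-1}L_sP$ has bar-invariant entries.*

*Proof.* The elements $H_s+x^{-1}$ are bar-invariant and generate $\mathcal H$. So the condition says that the antilinear map fixing the columns of the matrix is a bar operator. One column is $e_o$, so the claim follows from §4. ∎

### The W-graph formula

Fix $s$. Split $O$ into $O_+=\{a:s\notin I(a)\}$ and its complement $O_-$, and let $E$ be the diagonal projection onto $O_+$. Then $L_s=xE+A+\cdots$, and the diagonal blocks of $A$ vanish. Therefore
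$$\widetilde L_s=(1-x^{-1}\mu+\cdots)(xE+A+\cdots)(1+x^{-1}\mu+\cdots)=xE+(A+E\mu-\mu E)+\cdots.$$
Bar invariance determines the omitted terms:
$$\widetilde L_s=\begin{pmatrix}\xi&(A+\mu)_{+-}\\ (A-\mu)_{-+}&0\end{pmatrix}.\tag{6}$$

We claim that the lower left block is zero. Each $a\in O_+$ gives a $\xi$-eigenvector of $H_s+x^{-1}$, namely $e_a$ in the weak case and $e_a+x^{-1}e_{s\cdot a}$ for a strict descent. This vector equals $C_a$ plus terms of smaller height. In the basis $(C_b)$, these vectors therefore form a matrix $\binom{Y_+}{Y_-}$ with $Y_+$ unitriangular. The second block row of the eigenvector equation gives
$$(A-\mu)_{-+}=\xi\,Y_-Y_+^{-1}.$$
The left side is an integer matrix, and no nonzero integer is divisible by $\xi$ in $R$. This proves the claim.

So for $a\in O_-$ and $b\in O_+$ we have $A_{ba}=A_{ab}=\mu_{ab}$, and hence
$$(A+\mu)_{ba}=\mu_{ab}+\mu_{ba}=\omega(a,b).$$
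Now (6) is exactly (2).

### Bipartiteness

Let $\Theta=\operatorname{diag}\big((-1)^{h(a)}\big)$. The entries of $\Delta$ are odd functions of $x$, so
$$\Theta L_s\Theta=-A+\Delta=-L_s(-x).$$
Hence the matrix $\Theta P(-x)\Theta$ conjugates $L_s$ to $-\Theta\widetilde L_s(-x)\Theta$, which is bar-invariant. By Lemma 4, $\Theta P(-x)\Theta=P$, and so $\mu=-\Theta\mu\Theta$. Thus $\mu_{ab}=0$ unless $h(a)$ and $h(b)$ have opposite parity. This proves (c).

### Duality

Let $W$ be $B_n$ or $D_n$. The map $a\mapsto-a$ commutes with the action of $B_n$. By Lemma 2 it preserves each weak type and exchanges the two strict types. Also $c(-a)=n-k-c(a)$. Define
$$(a^*,s^*)=\begin{cases}(s_0\cdot(-a),\ s^\diamond)&\text{in type D with }n-k\text{ odd},\\ (-a,\ s)&\text{otherwise}.\end{cases}$$
Then $a\mapsto a^*$ is an involution of $O$ with $(s\cdot a)^*=s^*\cdot a^*$. By (4), the type of $s^*$ at $a^*$ is the type of $s$ at $a$, with the two strict types exchanged. It follows that $h(a)+h(a^*)$ is constant on $O$, and that
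$$I'(a^*)=(S\setminus I(a))^*.\tag{7}$$
It also follows that $H_{s^*}+x^{-1}$ acts on the vectors $(e_{a^*})_{a\in O}$ of $V_{-1/\lambda}$ by the matrix
$$L'_s=A+\xi-\Delta=\xi+L_s(-x)^{\top}.$$

Put
$$P'=\big(P(-x)^{\top}\big)^{-1}=1+x^{-1}\mu^{\top}+\cdots.$$
This matrix is unitriangular with respect to $h(a^*)$, and $P'^{-1}L'_sP'=\xi+\widetilde L_s(-x)^{\top}$ is bar-invariant. By Lemma 4, its columns are the canonical basis vectors of $V_{-1/\lambda}$. So the $\mu$-coefficients of that module satisfy $\mu'_{b^*a^*}=\mu_{ab}$. Together with (7), this gives $\omega'(a^*,b^*)=\omega(b,a)$.

Finally, $n$ plus the number of singles equals $2(n-k)$. So the exchange of labels in (d) is made exactly when $n-k$ is odd, and it turns the right side of (7) into $S\setminus I(a)$. Neither graph has edges between different orbits, so (d) follows. ∎

## 6. The Gelfand property: proof of (e)

Let $V$ be the complex representation of $W$ obtained from $V_x$ by setting $x=1$. In it,
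$$w\,e_a=\varepsilon(w,a)\,e_{w\cdot a},$$
where $\varepsilon(w,a)$ is the sign of the bijection of ordered sets $w:U(a)\to U(w\cdot a)$. Indeed, this formula defines an action, and it agrees with (1) on generators. Splitting $X$ into orbits shows that the character of $V$ is the left side of (3).

The specialization of $V_{-1/x}$ is isomorphic to $V\otimes\operatorname{sgn}$, by $e_a\mapsto(-1)^{h(a)}e_a$. The algebra $\mathbb Q(x)\otimes\mathcal H$ is split semisimple, and setting $x=1$ gives a bijection from its irreducible characters to $\operatorname{Irr}W$ [GP, Theorems 8.1.7 and 9.3.5]. So it suffices to show that $V$ contains each irreducible representation of $W$ exactly once.

**Types A and B.** Let $F$ be a matrix commuting with $W$ on $V$, so that
$$F_{w\cdot a,\,w\cdot b}=\varepsilon(w,a)\,\varepsilon(w,b)\,F_{ab}.\tag{8}$$
We show that $F_{ab}=F_{ba}$ for all $a,b\in X$.

Superimpose the edges of $a$ and $b$ on $[n]$. The components are even cycles (including double edges) and paths (including isolated points). Traverse a component as a sequence of signed integers $i_1,\dots,i_m$, with $i_1>0$, by applying $a$ and $b$ alternately. Define a signed permutation $w$ of the component as follows.

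- *Cycle.* One more step gives $i_{m+1}=\pm i_1$. Put $w(i_j)=i_{j+1}$. Then $w$ exchanges $a$ and $b$ on the component.
- *Path.* One more step at each end gives $i_0,i_{m+1}\in\{\pm\infty\}$, say $i_{m+1}=\eta i_0$ with $\eta=\pm1$. Put $w(i_j)=\eta\, i_{m+1-j}$, which is consistent with $w$ fixing $\pm\infty$. This involution exchanges $a$ and $b$ on the component if $m$ is odd, and fixes both if $m$ is even.

In type A all signs are positive, so in both types these permutations lie in $W$.

Suppose some path has $m$ even, and extend its $w$ by the identity. Both ends of the path are singles of the same matching, say $a$. So $w$ acts on $U(a)$ as a transposition and on $U(b)$ trivially. By (8), $F_{ab}=F_{ba}=0$.

Otherwise, let $w$ be the product of the permutations of all the components. It exchanges $a$ and $b$. The singles lie on paths, where $w$ is an involution, so the bijections $U(a)\to U(b)$ and $U(b)\to U(a)$ are mutually inverse. Hence $\varepsilon(w,a)=\varepsilon(w,b)$, and (8) gives $F_{ba}=F_{ab}$.

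An algebra of symmetric matrices is commutative, so $V$ is multiplicity-free. Replacing each value $a(i)=\pm\infty$ $(i>0)$ by $\pm i$ is a bijection from $X$ to $\{w\in W:w^2=1\}$. All irreducible representations of $W$ are defined over $\mathbb Q$ [GP, Theorem 6.3.8], so the Frobenius–Schur count gives
$$\dim V=\#\{w\in W:w^2=1\}=\sum_{\chi\in\operatorname{Irr}W}\chi(1).$$
Thus every irreducible representation occurs in $V$.

**Type D with $n$ odd.** The set of all matchings is $X\sqcup s_0\cdot X$. So $\operatorname{Ind}_{D_n}^{B_n}V$ is the representation just treated in type B. Since $B_n=D_n\times\{\pm1\}$, the multiplicity of $\chi$ in $V$ equals the multiplicity of $\chi\times1$ in this induced representation, which is $1$. ∎

## References

- [AB] J. O. Araujo, T. Bratten, *Gelfand models for classical Weyl groups*, arXiv:1112.3585.
- [APR] R. M. Adin, A. Postnikov, Y. Roichman, *Combinatorial Gelfand models*, arXiv:0709.3962.
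- [Ba] R. W. Baddeley, *Models and involution models for wreath products and certain Weyl groups*, J. London Math. Soc. 44 (1991).
- [BB] A. Björner, F. Brenti, *Combinatorics of Coxeter Groups*, Springer, 2005.
- [De] V. Deodhar, *On some geometric aspects of Bruhat orderings II*, J. Algebra 111 (1987).
- [GP] M. Geck, G. Pfeiffer, *Characters of Finite Coxeter Groups and Iwahori–Hecke Algebras*, Oxford, 2000.
- [Hu] J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge, 1990.
- [HY] R. B. Howlett, Y. Yin, *Inducing W-graphs*, Math. Z. 244 (2003).
- [IRS] N. F. J. Inglis, R. W. Richardson, J. Saxl, *An explicit model for the complex representations of $S_n$*, Arch. Math. 54 (1990).
- [KL] D. Kazhdan, G. Lusztig, *Representations of Coxeter groups and Hecke algebras*, Invent. Math. 53 (1979).
- [KV] V. Kodiyalam, D.-N. Verma, *A natural representation model for symmetric groups*, arXiv:math/0402216.
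- [Lu] D. Lu, *Quasiparabolic subgroups of Coxeter groups and their Hecke algebra module structures*, Ph.D. thesis, Caltech.
- [Ma] E. Marberg, *Bar operators for quasiparabolic conjugacy classes in a Coxeter group*, arXiv:1408.0589.
- [MZ] E. Marberg, Y. Zhang, *Gelfand W-graphs for classical Weyl groups*, arXiv:2012.13868.
- [RV1] E. M. Rains, M. J. Vazirani, *Vanishing integrals of Macdonald and Koornwinder polynomials*, Transform. Groups 12 (2007).
- [RV2] E. M. Rains, M. J. Vazirani, *Deformations of permutation representations of Coxeter groups*, arXiv:1008.1037.
- [Z1] Y. Zhang, *Molecules of type-B and odd type-D Gelfand m- and n-graphs*, arXiv:2312.14043.
- [Z2] Y. Zhang, *Quasiparabolic Gelfand models for finite irreducible Coxeter groups and their canonical Hecke structures*, arXiv:2609.15235.
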